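\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\e}{\varepsilon}
\newcommand{\nt}{\nabla_\theta}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\fc}{\mathfrak{c}}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{\bf Classification of non-radial eternal solutions to a singular diffusion equation with critical gradient absorption}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Eternal solutions $u(t,x)=e^{-p\beta t/(2-p)}f(xe^{-\beta t})$ to
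$$\partial_tu-\Delta_pu+|\nabla u|^{p/2}=0\quad\text{in }\R\times\R^N,\qquad N\ge2,\quad \frac{2N}{N+1}<p<2,$$
are studied without any symmetry assumption. Radially symmetric profiles are known to exist for $\beta\in(0,\beta_*]$. For each $\beta\in(0,\beta_*)$, we prove that the profiles which are bounded by a multiple of the radial one are in one-to-one correspondence with the finite nonnegative measures on the unit sphere whose support lies in no closed hemisphere. The radial profiles correspond to the uniform measures. At infinity, the level sets of a profile approach a convex body determined by the support of the measure, and every polytope circumscribed about a ball occurs. Each of these solutions attracts, in relative error, the solutions having the same spatial tail, so that radial symmetry need not be recovered for large times.
\end{abstract}

\section{Introduction}

Self-similar solutions are the first candidates for describing how the solutions to a diffusion equation decay. They are usually sought among radially symmetric functions, for which an ordinary differential equation is available, and diffusion is then expected to make the other solutions rounder as time goes by. The purpose of this paper is to show that this expectation fails for a critical equation, and to identify the solutions which take the place of the radial ones.

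For the equation $\partial_tu-\Delta_pu+|\nabla u|^q=0$ with $2N/(N+1)<p<2$, Iagar and Lauren\c cot \cite{IL1} proved that solutions with rapidly decaying initial data vanish in finite time if $q<p/2$, decay algebraically if $q>p/2$, and decay exponentially if $q=p/2$. Radially symmetric self-similar solutions govern the dynamics for $p/2<q<p-N/(N+1)$ \cite{IL3} and, within the class of radial solutions, for $q=p-1$ \cite{IL4}. An account of these results is given in \cite{IL5}. We are concerned with the borderline case
\begin{equation}\label{eq}
\partial_tu-\Delta_pu+|\nabla u|^{q}=0,\qquad q:=\frac p2,\qquad \frac{2N}{N+1}<p<2,\qquad N\ge2 .
\end{equation}
Set $\mu:=p/(2-p)>N$ and let $\beta>0$. The function $U(t,x)=e^{-\mu\beta t}f(xe^{-\beta t})$ is an eternal solution to \eqref{eq} when
\begin{equation}\label{prof}
\Delta_pf+\beta(\mu f+x\cdot\nabla f)-|\nabla f|^{q}=0\quad\text{in }\R^N .
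\end{equation}
By a \emph{profile} we mean a positive function $f\in C^1(\R^N)$ solving \eqref{prof} in the sense of distributions. It is smooth where $\nabla f\neq0$. For $S\in\R$, the function $f^S(x):=U(-S,x)=e^{\mu\beta S}f(e^{\beta S}x)$ is a profile as well.

The radial profiles were classified in \cite{IL2}. There is $\beta_*>0$ such that a radial profile $f_\beta$ with $f_\beta(0)=1$ exists exactly when $\beta\le\beta_*$, and $|x|^\mu f_\beta(x)$ then increases with $|x|$. It is bounded for $\beta=\beta_*$, whereas, for $\beta<\beta_*$,
\begin{equation}\label{rad}
f_\beta(x)\sim(K_\infty\log|x|)^{\mu+1}|x|^{-\mu}\quad\text{as }|x|\to\infty,\qquad K_\infty:=\frac{\mu^{q}}{(\mu+1)\beta}.
\end{equation}
The question of which eternal solutions realize the decay rate $e^{-\mu\beta t}$ is thus settled in \cite{IL2} under radial symmetry, and we know of no earlier example of an integrable non-radial profile. For $\beta\in(0,\beta_*)$, we shall describe the whole set
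$$\cP_\beta:=\big\{f\text{ profile}:\ f(x)=O\big(|x|^{-\mu}(\log|x|)^{\mu+1}\big)\text{ as }|x|\to\infty\big\}.$$
Let $\Sp$ be the unit sphere of $\R^N$. To a positive function $f$ we associate a function $v$ on $\R\times\Sp$ by
\begin{equation}\label{defv}
f(x)=c_0|x|^{-\mu}v(\tau,\theta)^{\mu+1},\qquad\tau:=\frac{\log|x|}{\beta},\quad\theta:=\frac x{|x|},\quad c_0:=\frac{\mu^\mu}{(\mu+1)^{\mu+1}} .
\end{equation}
Then $f^S$ corresponds to $v(\tau+S,\theta)$, and $f_\beta$ to an increasing function $v_\beta(\tau)\sim\tau$. We also set
$$\kappa:=\frac1q,\qquad b:=-\frac1\beta-\kappa(\mu-N),$$
and denote by $\mathcal M$ the set of finite nonnegative Borel measures on $\Sp$ whose support is not contained in any closed hemisphere.

\begin{theorem}\label{th1}
Let $\beta\in(0,\beta_*)$.
\begin{itemize}
\item[(i)] For each $f\in\cP_\beta$ there is $\nu_f\in\mathcal M$ such that, weakly in the sense of measures on $\Sp$,
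$$\exp\Big\{-\frac p4\big(v(\tau,\theta)-\tau-b\log\tau\big)\Big\}\,d\theta\rightharpoonup\nu_f\quad\text{as }\tau\to\infty .$$
\item[(ii)] The map $f\mapsto\nu_f$ is a bijection from $\cP_\beta$ onto $\mathcal M$. Moreover, $f_1\le f_2$ if and only if $\nu_{f_1}\ge\nu_{f_2}$.
\item[(iii)] As $|x|\to\infty$,
$$f(x)\sim(K_\infty\log|x|)^{\mu+1}G(x)^{-\mu},\qquad G(x):=\max\{\omega\cdot x:\ \omega\in\supp\nu_f\}.$$
\end{itemize}
\end{theorem}

The map $f\mapsto\nu_f$ commutes with orthogonal transformations, and $\nu_{f^S}=e^{-pS/4}\nu_f$. Hence $f$ has exactly the symmetries of $\nu_f$, and it is radial only if $\nu_f$ is uniform. By~(iii), $f$ obeys \eqref{rad} if and only if $\nu_f$ has full support, so that infinitely many degrees of freedom are hidden behind this single decay law. In general, the sets $\{f\ge\e\}$ converge, after rescaling, to the convex body $\{G\le1\}$ as $\e\to0$. Finite sums of Dirac masses produce the regular simplex, the cube, and every other polytope circumscribed about the unit ball.

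All these solutions are seen by the dynamics of \eqref{eq}.

\begin{theorem}\label{th2}
Let $\beta\in(0,\beta_*)$, $f\in\cP_\beta$, and let $U$ be the corresponding eternal solution. Consider a positive $u_0\in W^{1,\infty}(\R^N)$ such that, for each $S>0$, we have $f^{-S}\le u_0\le f^S$ outside some ball. Then the viscosity solution $u$ to \eqref{eq} with initial condition $u_0$ satisfies
$$\lim_{t\to\infty}\Big\|\frac{u(t)}{U(t)}-1\Big\|_\infty=0 .$$
In particular, assume that the function associated to $u_0$ by \eqref{defv} is $\tau+b\log\tau+\psi(\theta)+o(1)$ as $\tau\to\infty$, uniformly in $\theta$, with $\psi\in C(\Sp)$. Then the conclusion holds for the profile with $\nu_f=e^{-p\psi/4}d\theta$.
\end{theorem}

In the last case $u_0/f_\beta\to1$ at infinity, but the asymptotic profile is not radial unless $\psi$ is constant. The range of $\beta$ in Theorem~\ref{th1} is optimal: for $\beta\ge\beta_*$, no profile satisfies $|x|^\mu f(x)\to\infty$, see Lemma~\ref{lem.slide}. We do not treat here the fast decaying profiles for $\beta\ge\beta_*$, the profiles with larger tails than allowed in $\cP_\beta$, or eternal solutions which are not self-similar.

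Measures have been used to build special solutions of other equations. The closest work is that of Monneau, Roquejoffre and Roussier-Michon \cite{MRR}. They construct travelling graphs for the forced mean curvature motion from measures on a sphere by means of a Hopf--Cole transformation, and obtain uniqueness when finitely many facets are prescribed. We owe to them the idea of basing barriers on such a transformation. Entire solutions to the Fisher--KPP equation are generated by measures \cite{HN,GWZ}, and those of Burgers' equation are represented by measures, see \cite[Section~5]{GS}. In contrast with Burgers' equation, \eqref{prof} cannot be linearized exactly. In addition, the Hamiltonian $|\xi|^q$ is neither convex nor concave, so that no Hopf--Lax formula is available.

\medskip

The proof is organized as follows. For large $\tau$, the function $v$ solves a perturbed viscous Hamilton--Jacobi equation on $\Sp$, in which $1/\tau$ plays the role of time. This formulation, comparison principles, and regularity estimates are the subject of Section~\ref{sec2}. In Section~\ref{sec3} we identify the limit of $v/\tau$ and derive a sharp gradient estimate. This estimate is the substitute for convexity. It allows us to construct, in Section~\ref{sec4}, a Lyapunov function for the linearized equation, and then to show that the exponential in Theorem~\ref{th1}~(i) almost solves the heat equation on $\Sp$. The measure $\nu_f$ is its initial trace. The Lyapunov function is used again in Section~\ref{sec5} to prove that $\nu_f$ determines $f$. Existence is established in Section~\ref{sec6} and stability in Section~\ref{sec7}.

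\section{Basic properties of the profiles}\label{sec2}

Unless otherwise stated, $\beta\in(0,\beta_*)$. The positive constants $c$ and $C$ may depend on $N$, $p$, $\beta$, and the profiles or measures under consideration. Statements made for large $\tau$ are uniform in $\theta$, and $d$ is the geodesic distance on $\Sp$.

\subsection{An alternative formulation of \eqref{prof}}

Let $D:=(\beta^{-1}\partial_\tau,\nt)$ be the gradient on the cylinder $\R\times\Sp$ and let $e:=(1,0)$. For $\zeta\ne0$, put $a(\zeta):=|\zeta|^{p-2}\big(I+(p-2)\zeta\otimes\zeta/|\zeta|^2\big)$, a positive definite matrix. If $g=c_0|x|^{-\mu}w^{\mu+1}$, then $\nabla g=-\mu g\zeta/|x|$ in the polar frame, with $\zeta=e-\kappa Dw/w$. Since $(\mu+1)q=\mu$, $(\mu+1)(p-1)=\mu-1$, and $(\mu c_0)^q=(\mu+1)c_0$, we find, where $\zeta\neq0$,
$$-\Delta_pg-\beta(\mu g+x\cdot\nabla g)+|\nabla g|^q=(\mu+1)c_0|x|^{-\mu}w^\mu\,\cN[w],$$
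with
\begin{align}
\cN[w]&:=-\partial_\tau w+\cF\Big(\frac1w,\frac{Dw}w,\frac{D^2w}{w^2}\Big),\label{N}\\
\cF(X,P,M)&:=|\zeta|^q-\kappa^2a(\zeta):M+X\,B(P),\qquad\zeta=e-\kappa P,\notag\\
B(P)&:=\kappa^2a(\zeta)P\cdot P+\kappa|\zeta|^{p-2}\zeta\cdot\big((\mu-1)P-(\mu-N)e\big).\notag
\end{align}
For $\eta$ and $m$ tangent to $\Sp$ we write
$$\cF\big(0,(0,\eta),\mathrm{diag}(0,m)\big)=H(\eta)-\mathcal A(\eta):m,\qquad H(\eta):=(1+\kappa^2|\eta|^2)^{q/2}.$$
The matrix $\mathcal A(\eta)$ is positive definite, and it is smooth and even in $\eta$.

\subsection{Comparison principles}

We begin with a version of the sliding method \cite{BN} which does not rely on the strong maximum principle.

\begin{lemma}\label{lem.slide}
(a) Let $f$ and $g$ be profiles with $|x|^\mu g(x)\to\infty$ as $|x|\to\infty$. If $f<g^S$ on the sphere $\{|x|=R\}$ for all $S\ge S_0$, then $f<g^{S_0}$ in $\{|x|\le R\}$.

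(b) If $\beta\ge\beta_*$, no profile satisfies $|x|^\mu f(x)\to\infty$ as $|x|\to\infty$.
\end{lemma}

\begin{proof}
(a) As $S\to\infty$, $g^S\to\infty$ uniformly in the ball. Choose $\delta>0$ such that $f+\delta<g^S$ on its boundary for all $S\ge S_0$. If the assertion fails, there is $S>S_0$ for which $z:=f+\delta-g^S$ has maximum zero, attained on a compact subset of the open ball. On this set $\nabla f=\nabla g^S$, so that $\Delta_pf-\Delta_pg^S\ge\beta\mu\delta/2$ in a neighborhood of it by \eqref{prof}. Testing with $(z+\e)_+$, for small $\e>0$, contradicts the monotonicity of $\xi\mapsto|\xi|^{p-2}\xi$.

(b) Since $|x|^\mu f_{\beta_*}$ is increasing and bounded, the dilates $f_{\beta_*}^S$ are subsolutions to \eqref{prof}, and all of them lie below $f$ on a sufficiently large sphere. They tend to zero uniformly as $S\to-\infty$. The previous argument, with $S$ now increasing, gives $f_{\beta_*}^S(0)<f(0)$ for all $S$, which is absurd.
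\end{proof}

We say that a $C^2$ function $w$ is \emph{$L$-admissible} at a point if, at this point,
$$w\ge\tau/L,\qquad|\partial_\tau w|\le L,\qquad|Dw|\le Lw,\qquad|D^2w|\le Lw^2 .$$
We set $\iota:=q\beta/4$.

\begin{lemma}\label{lem.pert}
There are $\tau(L)$ and $C(L)$ with the following properties.

(a) Let $w$ be $L$-admissible at a point with $\tau\ge\tau(L)$, and let $z=z(\tau)$ satisfy $z\ge-2w/3$, $|z'|\le\iota|z|$, and $|z''|\le\iota^2|z|$. Then the vector $\zeta$ associated to $w+z$ does not vanish and
$$\big|\cN[w+z]-\cN[w]+z'\big|\le C(L)\,|z|/\tau .$$

(b) Let $v$ correspond to a profile, let $\tau(L)\le\tau_0<\tau_1$, and let $w\in C([\tau_0,\tau_1]\times\Sp)$ satisfy $v\le w$ for $\tau=\tau_1$. Assume that, at each interior point where $w<v$, the function $w$ is touched from above by an $L$-admissible function $\tilde w$ with $\cN[\tilde w]\ge0$. Then
$$v\le w+Ae^{-\iota(\tau-\tau_0)}\ \text{ in }[\tau_0,\tau_1]\times\Sp,\qquad A:=\max_\Sp(v-w)_+(\tau_0,\cdot).$$
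\end{lemma}

\begin{proof}
(a) Along the segment $w+\vartheta z$, $\vartheta\in[0,1]$, the arguments of $\cF$ are bounded and $\zeta\cdot e\ge1/4$. Their derivatives with respect to $\vartheta$ are $O(|z|/\tau)$.

(b) Otherwise $e^{\iota\tau}(v-w)$ has a positive interior maximum. There $v$ is touched from above by $\tilde w+z$, where $z$ is a positive multiple of $e^{-\iota\tau}$. By (a), $v$ is smooth near this point and $0=\cN[v]\ge\cN[\tilde w+z]\ge(\iota-C(L)/\tau)z>0$.
\end{proof}

\subsection{Regularity at infinity}

From now on and until the end of Section~\ref{sec4}, we fix $f\in\cP_\beta$ and put $V:=v/\tau$. Thus $V\le C_0$ for $\tau\ge1$ and some $C_0\ge1$. For small $\e>0$ we define, on $\mathcal O:=(-\infty,0)\times(\R^N\setminus\{0\})$,
\begin{equation}\label{ueps}
u^\e(t,x):=\e^{\mu+1}U(t/\e,x)=c_0|x|^{-\mu}\big[\e\,v(\tau-t/\e,\theta)\big]^{\mu+1}.
\end{equation}
These functions are bounded on compact subsets of $\mathcal O$, uniformly as $\e\to0$, and satisfy
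\begin{equation}\label{eqeps}
\partial_tu^\e=\e\Delta_pu^\e-|\nabla u^\e|^q,\qquad\mu u^\e+x\cdot\nabla u^\e=-\frac\e\beta\,\partial_tu^\e .
\end{equation}

\begin{lemma}\label{lem.bern}
On compact subsets of $\mathcal O$, $\nabla u^\e$ is bounded uniformly as $\e\to0$.
\end{lemma}

\begin{proof}
We use Bernstein's technique. Write $u=u^\e$ and $\xi=\nabla u$. Where $\xi\ne0$, the components of $\xi$ are annihilated by
$$\mathcal T:=\partial_t-\e\,a(\xi):\nabla^2+\big(q|\xi|^{q-2}\xi-\e\,a'(\xi):\nabla^2u\big)\cdot\nabla .$$
Consequently,
\begin{align*}
\mathcal T\log|\xi|&\le-c\e|\xi|^{p-4}|\nabla^2u|^2+C\e|\xi|^{p-2}\big|\nabla\log|\xi|\big|^2,\\
\mathcal T(1+u)^2&\le-c|\xi|^q-c\e|\xi|^p+C\e|\xi|^{p-2}|\nabla^2u| .
\end{align*}
Let $\chi\in C_c^\infty(\mathcal O)$ with $0\le\chi\le1$, and let $\delta\in(0,1)$. Consider a maximum point of $Z:=\log|\xi|+\delta(1+u)^2+2\kappa\log\chi$, and assume that $|\xi|\ge1$ there. Since $\nabla Z=0$, we have $|\nabla\log|\xi||\le C(\delta|\xi|+\chi^{-1})$. The terms of $\mathcal TZ$ which are linear in $\nabla^2u$ are bounded by $C\e|\xi|^{p-3}|\nabla^2u|(\delta|\xi|+\chi^{-1})$. Young's inequality thus gives
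$$0\le\mathcal TZ\le-c\delta|\xi|^q-(c\delta-C\delta^2)\e|\xi|^p+C\chi^{-2}.$$
For small $\delta$ we obtain $|\xi|\chi^{2\kappa}\le C$ at this point, and $Z$ is bounded from above.
\end{proof}

\begin{lemma}\label{lem.quarter}
For large $\tau$, we have $V\ge1/4$.
\end{lemma}

\begin{proof}
Assume for contradiction that $V(\tau_n,\theta_n)<1/4$ with $\tau_n\to\infty$. By Lemma~\ref{lem.bern}, the functions $V(\tau_n,\cdot)^{\mu+1}$ are uniformly Lipschitz continuous. Hence there is $r>0$ such that $V(\tau_n,\theta)\le1/2$ if $d(\theta,\theta_n)\le2r$. Let $W(y):=1/2+k(y-r)_+^3$. For $k$ large, $W(2r)\ge C_0$ and $H(W'/W)\ge W+1/4$ wherever $W\le C_0$. Choose $\delta>0$ such that $\delta W'\le1/8$ on this set, and define
$$w_n:=\tau\,W\big(d(\theta,\theta_n)-\delta\log(\tau_n/\tau)\big),\qquad\tau\le\tau_n .$$
At each point where $d(\cdot,\theta_n)\ge r$, the distance function is touched from above by a smooth function with unit gradient and Hessian bounded by $C(r)$ (Calabi's device: move the center along a minimizing geodesic). With this replacement, $w_n$ is admissible where $w_n<v$, uniformly in $n$, and there
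$$\cN[w_n]=-W-\delta W'+H(W'/W)+O(1/\tau)>0$$
for $\tau\ge\tau_0$, with $\tau_0$ independent of $n$. Moreover, $v\le w_n$ for $\tau=\tau_n$, and $w_n=\tau/2$ for $\tau\le\tau_ne^{-\pi/\delta}$. Applying Lemma~\ref{lem.pert}~(b) and letting $n\to\infty$, we obtain $v\le\tau/2+C$ for $\tau\ge\tau_0$. Thus, for large $\tau$, $v(\tau,\cdot)<v_\beta(\tau+S)$ for all $S\ge-\tau/4$. Lemma~\ref{lem.slide}~(a) gives $f(0)\le e^{-\mu\beta\tau/4}$ for all large $\tau$, and a contradiction.
\end{proof}

\begin{proposition}\label{prop.reg}
On compact subsets of $\mathcal O$ and for small $\e$, we have $|\nabla u^\e|\ge c$ and $|\partial_t^j\nabla^ku^\e|\le C_{jk}\,\e^{1-j-k}$ for $j+k\ge1$. For large $\tau$, the function $v$ is smooth and
\begin{equation}\label{sym}
|\partial_\tau^j\nt^kv|\le C_{jk}\,\tau^k,\qquad j+k\ge1 .
\end{equation}
\end{proposition}

\begin{proof}
For $(t_0,x_0)$ in a compact subset of $\mathcal O$, the function
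$$\tilde u(t,x):=\e^{-1}\big[u^\e(t_0+\e t,x_0+\e x)-u^\e(t_0,x_0)\big]$$
solves \eqref{eq} and has a bounded gradient on $(-2,2)\times\{|x|<2\}$. The equation bounds the time derivative of its spatial averages, so that $\tilde u$ is bounded too. It therefore solves the $p$-Laplacian equation with a bounded right-hand side, and $\nabla\tilde u$ is locally H\"older continuous, with a constant depending only on these bounds \cite[Chapter~IX]{DB}.

In the variables $(t,x)$ of $\tilde u$, the left-hand side of the second identity in \eqref{eqeps} is thus equicontinuous. Its right-hand side is $-\e\partial_t\tilde u/\beta$, which tends to zero in the sense of distributions. Hence $x\cdot\nabla u^\e=-\mu u^\e+o(1)$ uniformly, and $|\nabla u^\e|\ge c$ by Lemma~\ref{lem.quarter}. The equation for $\tilde u$ is then uniformly parabolic with H\"older continuous coefficients, and Schauder estimates bound all the derivatives of $\tilde u$. Finally, \eqref{sym} follows from \eqref{ueps} at $t=-1$ and $|x|=1$.
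\end{proof}

We shall use the notation $\eta:=\nt v/v$ and $m:=\nt^2v/v^2$. By \eqref{N} and \eqref{sym}, both are bounded and
\begin{equation}\label{par}
-\partial_\tau v+H(\eta)-\mathcal A(\eta):m=O(1/\tau).
\end{equation}

\section{Leading order behavior at infinity}\label{sec3}

\subsection{The asymptotic shape}

\begin{lemma}\label{lem.log}
There is $C_1>0$ such that $v\ge\tau-C_1\log\tau$ for large $\tau$.
\end{lemma}

\begin{proof}
Fix $\tau_0$ large, $\tau_1>\tau_0$, and $\theta_1\in\Sp$. Put $\Gamma:=d(\cdot,\theta_1)$ and $\sigma:=\tau^{-1}-\tau_1^{-1}+\tau_1^{-2}\le1/\tau$, and let
$$w:=v(\tau_1,\theta_1)+\tau-\tau_1+k+\frac{k\Gamma^2}\sigma+k'\log(\tau_1^2\sigma),\qquad\tau\in[\tau_0,\tau_1].$$
By \eqref{sym}, $v<w$ for $\tau=\tau_1$ if $k$ is large. Let $\tau$ decrease, and assume that there is a first contact point. It is not the antipode of $\theta_1$, where $\Gamma^2$ has a concave kink. At this point $\partial_\tau v\le\partial_\tau w$, $\nt v=\nt w$, and $\nt^2v\le2k/\sigma$. Since $H(\eta)\ge1+c|\eta|^2$ for bounded $\eta$, we deduce from \eqref{par} that
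$$\frac C\tau\ge\frac1{\tau^2}\Big[(ck^2-k)\frac{\Gamma^2}{\sigma^2}+\frac{k'-Ck}\sigma\Big].$$
This is impossible if $k$, and then $k'$, are large, independently of $(\tau_1,\theta_1)$. Hence $v(\tau_0,\theta_1)<w(\tau_0,\theta_1)$, which gives the claim at $(\tau_1,\theta_1)$.
\end{proof}

\begin{proposition}\label{prop.shape}
There is a compact set $K\subset\Sp$, not contained in any closed hemisphere, such that $V(\tau,\theta)\to[\cos d(\theta,K)]^{-q}$ uniformly as $\tau\to\infty$.
\end{proposition}

\begin{proof}
The functions $V(\tau,\cdot)$ are uniformly Lipschitz continuous. Let $\underline V\le\overline V$ be their lower and upper limits as $\tau\to\infty$. We have $1\le\underline V$ by Lemma~\ref{lem.log}.

We first claim that $\overline V(\theta_0)>1$ implies $\underline V(\theta_0)>1$. Indeed, there are then a ball centered at $\theta_0$ and a sequence $\tau_n\to\infty$ such that $V(\tau_n,\cdot)\ge1+c$ on this ball. Let $\chi$ be smooth and supported in the ball, with $0\le\chi\le1$, $\chi(\theta_0)=1$, and $|\nt\chi|^2\le C\chi$. For small $\delta>0$, the function
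$$w:=\tau+\delta\tau\chi-(C_1+1)\log\tau$$
lies strictly below $v$ for $\tau=\tau_n$. At a first contact point as $\tau$ decreases, Lemma~\ref{lem.log} gives $\delta\chi\ge\log\tau/\tau$, while \eqref{par} gives $0\le-\delta\chi+C\delta^2\chi+C/\tau$. These inequalities are incompatible for $\delta$ small and $\tau\ge\tau_0$, with $\tau_0$ independent of $n$. Thus $v\ge w$ for $\tau\ge\tau_0$, and the claim follows.

We next use half-relaxed limits, see \cite[Section~6]{CIL}. Let $\varphi$ be smooth and let $\overline V-\varphi$ have a strict maximum at $\theta_0$. Choose $\tau_n\to\infty$ with $V(\tau_n,\theta_0)\to\overline V(\theta_0)$. The function $V-\varphi-(\log\tau-\log\tau_n)^2$ has local maximum points with $\theta\to\theta_0$, $\tau/\tau_n\to1$, and $V\to\overline V(\theta_0)$. At these points $\partial_\tau v=V+o(1)$ and $m\le C/\tau$, so that \eqref{par} yields $H(\nt\varphi/\overline V)\le\overline V$ at $\theta_0$. In the same way, $H(\nt\underline V/\underline V)\ge\underline V$ in the viscosity sense. At a minimum point of $\underline V$ this gives $\underline V=1$. Hence $K:=\{\underline V=1\}=\{\overline V=1\}$ is not empty.

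Write $\overline V=(\cos\overline\Gamma)^{-q}$ and $\underline V=(\cos\underline\Gamma)^{-q}$, with $0\le\underline\Gamma\le\overline\Gamma<\pi/2$. These two functions vanish on $K$ and satisfy $|\nt\overline\Gamma|\le1\le|\nt\underline\Gamma|$ in the viscosity sense in $\Sp\setminus K$. By comparison for the eikonal equation, $\overline\Gamma\le d(\cdot,K)\le\underline\Gamma$, and the three functions coincide. Finally, $d(\cdot,K)<\pi/2$ means that $K$ lies in no closed hemisphere.
\end{proof}

\subsection{A sharp gradient estimate}

The limit of $V$ satisfies $H(\nt V/V)=V$ almost everywhere. We now show that $v$ cannot have steeper slopes, even at small scales. We shall use twice the function
$$F(y):=\delta\ell\log(1+e^{y/\ell}),\qquad\delta,\ell>0,$$
which satisfies
\begin{equation}\label{F}
\delta y_+\le F\le\delta\ell e^{y/\ell},\qquad0<F'\le\delta,\qquad0<F''\le\frac{F'}\ell,\qquad\ell F'\le F\le(y_++2\ell)F' .
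\end{equation}

\begin{proposition}\label{prop.eik}
As $\tau\to\infty$, we have $H(\eta)\le V+o(1)$.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop.shape}, $u^\e$ converges locally uniformly in $\mathcal O$ to
$$u^0:=c_0|t|^{\mu+1}G(x)^{-\mu},\qquad G(x):=\max_{\omega\in K}\omega\cdot x\le|x| .$$
Note that $|\nabla u^0|^q\le(\mu+1)u^0/|t|$. Fix $\theta_0\in\Sp$ and $\rho>0$ with $\rho^q>(\mu+1)u^0(-1,\theta_0)$. We shall prove that $|\nabla u^\e(-1,\cdot)|\le\rho+o(1)$ in a neighborhood of $\theta_0$. This is enough, since $\Sp$ is compact and
$$|\nabla u^\e(-1,\theta)|^q=(\mu+1)u^\e(-1,\theta)\,\frac{H(\eta)+o(1)}{V}\qquad\text{for }\tau=1/\e .$$

\emph{Step 1: A tube of characteristics.} Define $I=(I_1,I_2)$ and $\mathcal D$ by
$$I_1(t,x,u):=u+(1-q)\rho^qt,\qquad I_2(t,x,u):=|x|^2-\frac{\mu^2u^2}{\rho^2},$$
$$\mathcal D:=\partial_t+q|\xi|^{q-2}\xi\cdot\nabla_x-(1-q)|\xi|^q\partial_u .$$
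Since $\mu(1-q)=q$, we have $\mathcal DI=0$ whenever $|\xi|=\rho$ and $x\cdot\xi=-\mu u$. Let $I^0:=I(-1,\theta_0,u^0(-1,\theta_0))$. As $1-q=1/(\mu+1)$, the number $r:=-I^0_1/2$ is positive. We claim that
$$\Omega:=\{(t,x)\in\mathcal O:\ t\le-1,\ |I(t,x,u^0(t,x))-I^0|\le r\}$$
is compact. On $\Omega$ we have
$$u^0\le(1-q)\rho^q|t|-r,\qquad|x|^2\le C+(\mu u^0/\rho)^2,\qquad u^0|x|^\mu\ge c_0|t|^{\mu+1}.$$
The last two inequalities give $u^0\ge c|t|$ for large $|t|$. Recalling that $c_0=\mu^\mu(1-q)^{\mu+1}$, we then get
$$c_0|t|^{\mu+1}\le(\mu/\rho)^\mu(u^0)^{\mu+1}(1+Ct^{-2})\le c_0(|t|-c)^{\mu+1}(1+Ct^{-2}).$$
Hence $t$ is bounded on $\Omega$, and the same three inequalities bound $|x|$ from above and from below. The claim is proved.

The first inequality also provides $d_0>0$ and $\rho'<\rho$ such that $u^0(t,\cdot)$ is $\rho'$-Lipschitz continuous on the closed ball of center $x$ and radius $d_0$, for all $(t,x)\in\Omega$. Set $\cY:=|I-I^0|^2+\gamma t$, where $\gamma>0$ is so small that $\cY(t,x,u^0)\ge r^2/2$ on the lateral boundary $\{|I-I^0|=r\}$ of $\Omega$.

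\emph{Step 2: Doubling of variables.} Take $\ell=\sqrt\e$ in \eqref{F}, write $u=u^\e$, and put $\tilde u:=u-F(\cY(t,x,u))$. We claim that, for $\delta$ small and then $\e$ small,
\begin{equation}\label{two}
\tilde u(t,x)-u(t,x')-\rho|x-x'|\le0\qquad\text{for }(t,x)\in\Omega,\ |x-x'|\le d_0 .
\end{equation}
By uniform convergence, this holds on the lateral boundary and for $|x-x'|=d_0$. Assume that the left-hand side has a positive maximum. At the maximum point $x\neq x'$, and $F\le C|x-x'|$ by Lemma~\ref{lem.bern}, whence $F'\le C|x-x'|/\ell$. With $\xi:=\nabla u(t,x)$ and $\xi':=\nabla u(t,x')$, we have
$$|\xi'|=\rho,\qquad\xi'=\xi-F'(\nabla_x\cY+\xi\,\partial_u\cY),\qquad\partial_t\tilde u(t,x)\ge\partial_tu(t,x').$$
Apply the second order condition to the corresponding columns of $a(\xi)^{1/2}$ and $a(\xi')^{1/2}$, as in \cite[Section~3]{CIL}. This gives
$$a(\xi):\nabla^2\tilde u(t,x)-a(\xi'):\nabla^2u(t,x')\le C\frac{|\xi-\xi'|^2}{|x-x'|}\le\frac{CF'}\ell .$$
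On the other hand, by \eqref{eqeps} and \eqref{F},
$$\partial_t\tilde u-\e\,a(\xi):\nabla^2\tilde u=-(1-F'\partial_u\cY)|\xi|^q-F'\partial_t\cY+O(\e F'/\ell).$$
We subtract the equation for $u$ at $(t,x')$ and expand $|\xi'|^q$ around $\xi$, to obtain
$$-\frac{C\e F'}\ell\le|\xi'|^q-(1-F'\partial_u\cY)|\xi|^q-F'\partial_t\cY=-F'\big(\mathcal D\cY+O(\delta)\big).$$
Now $|\xi|=\rho+O(\delta)$, and $x\cdot\xi=-\mu u+O(\e)$ by \eqref{eqeps} and Proposition~\ref{prop.reg}. Therefore $\mathcal D\cY=\gamma+O(\delta+\e)$, and we reach a contradiction.

\emph{Step 3.} For $t=-1$ and $x$ close to $\theta_0$, we have $\cY\le-\gamma/2$, so that $F\le e^{-c/\sqrt\e}$. Taking $x'=x-\e^2\nabla u/|\nabla u|$ in \eqref{two} and using $|\nabla^2u|\le C/\e$, we conclude that $|\nabla u(-1,x)|\le\rho+C\e$.
\end{proof}

\section{The measure associated to a profile}\label{sec4}

\subsection{A Lyapunov function for the linearized equation}

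We introduce
\begin{equation}\label{Lam}
\Lambda:=v-\tau+\tau^{1/8},\qquad\lambda:=\frac\Lambda\tau,\qquad\Sigma:=\lambda+|\eta|+|m|,\qquad Q:=\frac{|\nt v|^2}{\tau^2}.
\end{equation}
By Lemma~\ref{lem.log}, $(1-o(1))\tau^{1/8}\le\Lambda\le C\tau$. The linearization of $\cN$ at $v$ is $\cL+\fc$, where
$$\cL z:=-\partial_\tau z+\cF_P\cdot\frac{Dz}v+\cF_M:\frac{D^2z}{v^2},\qquad\fc:=-\frac1v\big(X\cF_X+\cF_P\cdot P+2\cF_M:M\big),$$
and $(X,P,M)=(1/v,Dv/v,D^2v/v^2)$. The matrix $\cF_M=-\kappa^2a(\zeta)$ is uniformly negative definite. By \eqref{sym}, $(X,P,M)$ differs from $(0,(0,\eta),\mathrm{diag}(0,m))$ by $O(1/\tau)$. As $\mathcal A$ is even, it follows that
$$\cF_P\cdot P=H'(\eta)\cdot\eta+O(|\eta||m|+1/\tau).$$
Together with \eqref{par}, this gives, with $\varpi:=H(\eta)-H'(\eta)\cdot\eta$,
\begin{equation}\label{Lv}
|\fc|\le\frac C\tau\Big(|\eta|^2+|m|+\frac1\tau\Big),\qquad\cL\tau=-1+O\Big(\frac1\tau\Big),\qquad\cL\Lambda=1-\varpi+O\big(|\eta||m|+\tau^{-7/8}\big).
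\end{equation}
The angular derivatives $J_{ij}:=(x_i\partial_j-x_j\partial_i)v$, $i<j$, solve $(\cL+\fc)J_{ij}=0$ by rotational invariance. Since $\sum J_{ij}^2=|\nt v|^2$ and $\sum|\nt J_{ij}|^2\ge|\nt^2v|^2$, we infer from \eqref{sym} and \eqref{Lv} that
\begin{equation}\label{LQ}
\cL Q\le-c|m|^2+CQ/\tau+C/\tau^2 .
\end{equation}

For a convex Hamiltonian, the quantity $1-\varpi$ in \eqref{Lv} would be nonnegative. Here it is negative for large $|\eta|$, and Proposition~\ref{prop.eik} is needed to compensate for this.

\begin{lemma}\label{lem.lyap}
There are smooth functions $\Theta$ and $\cW$ such that, for large $\tau$,
\begin{gather}
\Lambda\le\Theta\le C\Lambda,\qquad\Lambda-C\tau^{1/8}\le\cW\le\Theta,\label{W1}\\
|\partial_\tau\cW|\le C,\qquad|D\cW|\le C\tau\Sigma,\qquad|D^2\cW|\le C\tau^2\Sigma,\label{W2}\\
\cL\cW\ge2|\fc|\Theta+c\Sigma^2+\tau^{-7/8}.\label{W3}
\end{gather}
\end{lemma}

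\begin{proof}
Let $\Theta:=\Lambda e^{k\lambda}$, with $k$ to be chosen. The second derivatives of $\Theta$ as a function of $(\tau,\Lambda)$ are $O(1/\tau)$. Thus \eqref{Lv} gives
$$\cL\Theta\ge e^{k\lambda}E-C(k)\big(|\eta||m|+\tau^{-7/8}\big),\qquad E:=1-\varpi+k\lambda(1+\lambda-\varpi).$$
Since $1-\varpi=q\kappa^2|\eta|^2/2+O(|\eta|^4)$, there is $\rho_1>0$ such that $1-\varpi\ge c|\eta|^2$ for $|\eta|\le\rho_1$. If instead $|\eta|\ge\rho_1$, then Proposition~\ref{prop.eik} gives
$$\lambda\ge c\qquad\text{and}\qquad1+\lambda-\varpi\ge H'(\eta)\cdot\eta-o(1)\ge c .$$
In both cases, for all large $k$,
$$E\ge c\big(|\eta|^2+k\lambda(\lambda+|\eta|^2)\big),\qquad|\fc|\Theta\le C\lambda e^{k\lambda}\big(|\eta|^2+|m|+1/\tau\big),$$
with $c$ and $C$ independent of $k$. We may therefore fix $k$ so that
$$\cL\Theta-2|\fc|\Theta\ge c(|\eta|^2+\lambda^2)-C\big((|\eta|+\lambda)|m|+\tau^{-7/8}\big).$$
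Define $\cW:=\Theta-k_1Q-k_2\tau^{1/8}$. By \eqref{LQ} and Young's inequality, \eqref{W3} holds if $k_1$, and then $k_2$, are large. The bounds \eqref{W1} and \eqref{W2} follow from \eqref{sym} and $\Sigma\ge1/\tau$.
\end{proof}

A first consequence is an analogue of Hamilton's gradient estimate \cite{Ha}.

\begin{lemma}\label{lem.ham}
For large $\tau$, we have $|\eta|^2\le C\lambda$ and $|m|+|\partial_\tau v-1|\le C\lambda^{1/3}$.
\end{lemma}

\begin{proof}
Let $\tau_1$ be large. On $[\tau_1/4,\tau_1]\times\Sp$, \eqref{sym} and \eqref{LQ} give $\cL((\tau_1-\tau)Q)\le CQ+C/\tau$. By \eqref{W3}, the function $Z:=(\tau_1-\tau)Q-k\cW$ satisfies $\cL Z<0$ for a large $k$ independent of $\tau_1$. Moreover, $Z\le C\tau_1^{1/8}$ for $\tau=\tau_1$, and $Z\le C\tau_1$ for $\tau=\tau_1/4$. As $\cL e^{-\iota\tau}>0$, the maximum principle yields
$$Z\le C\tau_1^{1/8}+C\tau_1e^{-\iota(\tau-\tau_1/4)}.$$
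For $\tau=\tau_1/2$, this gives $\tau Q\le C\Lambda$, which is the first estimate.

On a ball of $\Sp$ of radius $1/\tau$, the oscillation of $\Lambda$ is bounded, so that the values of $\lambda$ are comparable. Interpolating there between $|\nt v|\le C\tau\lambda^{1/2}$ and $|\nt^4v|\le C\tau^4$ gives $|m|\le C\lambda^{1/3}$. The estimate for $\partial_\tau v$ then follows from \eqref{par}.
\end{proof}

\subsection{Reduction to the heat equation}

Define
$$\cH[\phi]:=-\partial_\tau\phi+\frac{\kappa^2}{\tau^2}\Big(\frac q2|\nt\phi|^2-\Delta_\theta\phi\Big).$$
In the variable $s:=\kappa^2/\tau$, the Hopf--Cole transform $\Psi:=e^{-q\phi/2}$ satisfies
\begin{equation}\label{HC}
(\partial_s-\Delta_\theta)\Psi=-\frac{q\tau^2}{2\kappa^2}\,\Psi\,\cH[\phi].
\end{equation}

\begin{lemma}\label{lem.exp}
Let $w$ be $L$-admissible at a point with $\tau$ large, and assume that $|\partial_\tau^2w|+|\partial_\tau\nt w|/\tau\le L$ there. Assume also that, for some number $\lambda\in[1/\tau,L]$,
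$$\Big|\frac w\tau-1\Big|+\frac{|\nt w|^2}{\tau^2}\le L\lambda,\qquad|\partial_\tau w-1|+\frac{|\nt^2w|}{\tau^2}\le L\lambda^{1/3}.$$
Then $\big|\cN[w]-\cH[w-\tau-b\log\tau]\big|\le C(L)\lambda^{4/3}$.
\end{lemma}

\begin{proof}
The three terms of $\cF$ are, up to errors $O(\lambda^{4/3})$,
$$|\zeta|^q\simeq1-\frac1{\beta\tau}+\frac{q\kappa^2}{2\tau^2}|\nt w|^2,\qquad\kappa^2a(\zeta):\frac{D^2w}{w^2}\simeq\frac{\kappa^2}{\tau^2}\Delta_\theta w,\qquad\frac{B(P)}w\simeq-\frac{\kappa(\mu-N)}\tau .$$
For the second one, we have used that the tangential block of $a(\zeta)$ is $I+O(\lambda)$ and that its mixed block is $O(\lambda^{1/2})$. The conclusion follows from the definition of $b$.
\end{proof}

For a finite nonnegative measure $\nu$ on $\Sp$, we put
$$\Psi_\nu:=e^{s\Delta_\theta}\nu,\qquad\phi_\nu:=-\frac2q\log\Psi_\nu ,$$
so that $\cH[\phi_\nu]=0$ if $\nu\ne0$. The heat kernel $p_s$ of $\Sp$ satisfies $-4s\log p_s\to d^2$ uniformly as $s\to0$ \cite{Va}. Balls of a given radius centered on $\supp\nu$ have a measure which is bounded from below. Therefore, for $\nu\neq0$,
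\begin{equation}\label{var}
\frac{\phi_\nu(\tau,\theta)}\tau\longrightarrow\frac q2\,d(\theta,\supp\nu)^2\quad\text{uniformly as }\tau\to\infty .
\end{equation}

\begin{proposition}\label{prop.trace}
Let $\phi:=v-\tau-b\log\tau$. Then $e^{-q\phi/2}d\theta$ converges weakly to a measure $\nu=\nu_f$ as $\tau\to\infty$, and $\supp\nu=K$. Moreover, there is $\delta_0>0$ such that, for large $\tau$ and $h\in[\tau^{1/8},\delta_0\tau]$,
\begin{equation}\label{close}
|\phi-\phi_\nu|\le Ch^{4/3}\tau^{-1/3}\qquad\text{wherever }\min\{\phi,\phi_\nu\}\le h/2 .
\end{equation}
\end{proposition}

\begin{proof}
Set $\Psi:=e^{-q\phi/2}$. Lemmas~\ref{lem.ham} and~\ref{lem.exp} and \eqref{HC} give
$$|(\partial_s-\Delta_\theta)\Psi|\le C\tau^{2/3}\Lambda^{4/3}\Psi .$$
For $h\ge1$, let $\Psi_h:=\Psi+e^{-qh/2}$. We have $\Lambda\le\phi_++2\tau^{1/8}$ and $\phi_+^{4/3}\Psi\le Ch^{4/3}\Psi_h$. Hence
$$|(\partial_s-\Delta_\theta)\Psi_h|\le E_h'(s)\Psi_h,\qquad E_h(s):=C\big(h^{4/3}s^{1/3}+s^{1/6}\big).$$
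By Gronwall's lemma with $h=1$, the integral of $\Psi$ over $\Sp$ stays bounded as $s\to0$. For smooth $\varphi$, the derivative of $s\mapsto\int\Psi\varphi\,d\theta$ is then integrable near $s=0$. Thus $\Psi\,d\theta$ has a weak limit $\nu$.

The functions $e^{E_h}\Psi_h$ and $e^{-E_h}\Psi_h$ are respectively a supersolution and a subsolution to the heat equation. Comparing from time $s'$ and letting $s'\to0$, we obtain
$$e^{-E_h}\le\frac{\Psi+e^{-qh/2}}{\Psi_\nu+e^{-qh/2}}\le e^{E_h}.$$
Let $h\in[\tau^{1/8},\delta_0\tau]$ with $\delta_0$ small, so that $E_h\le Ch^{4/3}\tau^{-1/3}\le qh/8$. If the larger of $\Psi$ and $\Psi_\nu$ is at least $e^{-qh/4}$, then the ratio of the smaller to the larger is at least $e^{-E_h}(1-e^{-qh/8})$. This proves \eqref{close}.

Finally, we take $h=\delta\tau$ in \eqref{close}, with $\delta$ arbitrarily small. At each $\theta$, we find that $\phi/\tau\to0$ if and only if $\phi_\nu/\tau\to0$. By Proposition~\ref{prop.shape} and \eqref{var}, $\nu\ne0$ and $\supp\nu=K$.
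\end{proof}

\section{Monotonicity with respect to the measure}\label{sec5}

The estimate \eqref{close} is sharp only in a thin region, outside of which two profiles with the same measure might a priori differ by $o(\tau)$. The Lyapunov function shows that this discrepancy has no influence.

\begin{proposition}\label{prop.comp}
Let $f_1,f_2\in\cP_\beta$ with $\nu_{f_1}\ge\nu_{f_2}$. There is $k_0>0$ such that, for each $S_0\in(0,1/2]$ and all large $\tau$,
\begin{equation}\label{margin}
v_1(\tau-S,\theta)\le v_2(\tau,\theta)-\tau^{-k_0},\qquad S\in[S_0,2S_0],\ \theta\in\Sp .
\end{equation}
Moreover, $f_1<f_2^S$ in $\R^N$ for all $S>0$, and $f_1\le f_2$.
\end{proposition}

\begin{proof}
The notation $\Lambda,\lambda,\Sigma,\cL,\fc,\Theta,\cW$ refers to $v_2$.

\emph{Step 1: A supersolution.} Let $\tau_1$ be large and let $z:=F(\cW-\tau_1^{1/8})$, where $\delta\le1$ and $\ell\ge1$ in \eqref{F}. For $\tau$ so large that $\Theta\ge2\ell$, we deduce from \eqref{F}, \eqref{W1}, and \eqref{W2} that
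$$0\le z\le2F'\Theta,\qquad|\partial_\tau z|\le C,\qquad\frac{z+|Dz|}\tau+\frac{|D^2z|}{\tau^2}\le CF'\Sigma .$$
The function $\cN[w]+\partial_\tau w$ depends smoothly on $(1/\tau,w/\tau,Dw/\tau,D^2w/\tau^2)$, and these arguments stay in a compact subset of its domain of definition. Taylor's formula and \eqref{W3} therefore give
$$\cN[v_2+z]\ge F'\cL\cW-CF''\Sigma^2-|\fc|z-C(F')^2\Sigma^2\ge F'\Sigma^2\Big(c-\frac C\ell-C\delta\Big).$$
We fix $\ell$ large and $\delta$ small, so that the right-hand side is nonnegative. By Lemma~\ref{lem.pert}~(a), there are $k$ and $\tau_0$, independent of $\tau_1$, such that
$$w:=v_2+z-\frac{S_0}2\Big(\frac\tau{\tau_1}\Big)^k$$
satisfies $\cN[w]\ge0$ on $[\tau_0,\tau_1]\times\Sp$. It is admissible there, uniformly in $\tau_1$.

\emph{Step 2: Comparison at $\tau=\tau_1$.} Where $\lambda$ is small, we apply \eqref{close} with $h=4\Lambda$, first to $f_2$ and then to $f_1$. Since $\phi_{\nu_{f_1}}\le\phi_{\nu_{f_2}}$, we find
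\begin{equation}\label{near}
v_1-v_2\le C\Lambda\lambda^{1/3}.
\end{equation}
Furthermore, $v_1-v_2\le o(\tau)$ everywhere by Proposition~\ref{prop.shape}, because $\supp\nu_{f_1}\supset\supp\nu_{f_2}$. Combining these two facts, $v_1-v_2\le\delta\Lambda/4$ for large $\tau$.

By \eqref{W1}, there is $C_2$ such that $z\ge\delta\Lambda/2$ at the points $(\tau_1,\theta)$ where $\Lambda\ge C_2\tau_1^{1/8}$. As $\partial_\tau v_1$ is bounded, $v_1(\tau_1-S,\theta)\le w(\tau_1,\theta)$ at these points if $\tau_1$ is large. At the other points, \eqref{near} gives $v_1-v_2\le C\tau_1^{-1/6}$, and Lemma~\ref{lem.ham} gives $\partial_\tau v_1=1+o(1)$ on $[\tau_1-1,\tau_1]\times\{\theta\}$. Hence $v_1(\tau_1-S,\theta)\le v_2(\tau_1,\theta)-S_0/2\le w(\tau_1,\theta)$ there as well.

\emph{Step 3: Conclusion.} Lemma~\ref{lem.pert}~(b), applied to the profile $f_1^{-S}$, now yields
$$v_1(\tau-S,\theta)\le w(\tau,\theta)+Ce^{-\iota\tau}\qquad\text{for }\tau\in[\tau_0,\tau_1],$$
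with $C$ independent of $\tau_1$ and $S$. Let $C_3\ge1$ be such that $\cW\le C_3\tau/2$. Given a large $\tau$, we choose $\tau_1:=(C_3\tau)^8$. Then $z(\tau,\cdot)\le Ce^{-c\tau}$ by \eqref{F}, while $(\tau/\tau_1)^k=C_3^{-8k}\tau^{-7k}$. This proves \eqref{margin} with $k_0=8k$.

We apply \eqref{margin} to the pairs $(f_1,f_2)$ and $(f_2,f_2)$ and iterate. It follows that $v_1(\tau,\cdot)<v_2(\tau+S,\cdot)$ for all $S\ge S_0$, provided $\tau$ is large. By Lemma~\ref{lem.slide}~(a), $f_1<f_2^{S}$ in $\R^N$ for all $S\ge S_0$. It remains to let $S_0\to0$.
\end{proof}

\section{Existence}\label{sec6}

We use the method of weak subsolutions and supersolutions in the following form, see \cite{Ku}. The maximum of two weak subsolutions to \eqref{prof} is a weak subsolution, and the minimum of two weak supersolutions is a weak supersolution. If $\underline f\le\overline f$ are a locally Lipschitz continuous weak subsolution and supersolution in $\R^N$, then there is a weak solution between them. This solution is of class $C^1$ by \cite{To}.

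\begin{proposition}\label{prop.ex}
For each $\nu\in\mathcal M$, there is $f\in\cP_\beta$ with $\nu_f=\nu$.
\end{proposition}

\begin{proof}
Put $K:=\supp\nu$, $\Gamma:=d(\cdot,K)<\pi/2$, and $v_\nu:=\tau+b\log\tau+\phi_\nu$. In this proof, $\Lambda$ and $\lambda$ are defined by \eqref{Lam} with $v_\nu$ in place of $v$. By \eqref{var}, $\lambda\to q\Gamma^2/2$ uniformly.

\emph{Step 1: Estimates for $v_\nu$.} Since $p_s\le Cs^{-(N-1)/2}$, we have $\phi_\nu\ge-C\log\tau$, so that $\Lambda\ge(1-o(1))\tau^{1/8}$. The bound $|\nt^k\log p_s|\le C_k(d/s+s^{-1/2})^k$ of \cite{Hs} implies that $|\nt^k\Psi_\nu|\le C_k\tau^k\Psi_\nu$. Together with $\cH[\phi_\nu]=0$, it shows that $v_\nu$ satisfies \eqref{sym}. Hamilton's estimate \cite{Ha} reads
$$\frac s2|\nt\log\Psi_\nu(s)|^2\le\log\frac{\max\Psi_\nu(s/2)}{\Psi_\nu(s)}$$
and gives $|\nt v_\nu|^2\le C\tau^2\lambda$. Interpolating as in Lemma~\ref{lem.ham}, we see that $v_\nu$ fulfills the assumptions of Lemma~\ref{lem.exp}.

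\emph{Step 2: Barriers near $K$.} For $A$ large, set
$$\Xi:=A\Lambda^{5/4}\tau^{-1/4},\qquad w^\pm:=v_\nu\pm\Xi,\qquad\lambda_A:=\Big(\frac4{5A}\Big)^4\le\frac12,$$
and denote derivatives with respect to $\Lambda$ by primes. In the region $\{\lambda\le\lambda_A\}$, we have $0<\Xi'=5A\lambda^{1/4}/4\le1$ and $\Xi''=\Xi'/(4\Lambda)$. Hence $w^\pm$ fulfill there the assumptions of Lemma~\ref{lem.exp}, with $L$ independent of $A$. Next,
$$\pm\cH[\phi_\nu\pm\Xi]=\frac{\lambda\Xi'}5-\Xi'\Big(\frac{\tau^{-7/8}}8+\frac b\tau\Big)+\frac{\kappa^2|\nt\phi_\nu|^2}{\tau^2}\Big(\frac q2\,\Xi'(1\pm\Xi')-\Xi''\Big).$$
Since $\tau^{-7/8}\le(1+o(1))\lambda$ and $\Xi''|\nt\phi_\nu|^2/\tau^2\le C\Xi'/\tau$, the right-hand side is at least $A\lambda^{5/4}/16$ for large $\tau$. By Lemma~\ref{lem.exp}, we may fix $A$ such that $\pm\cN[w^\pm]>0$ in $\{\lambda\le\lambda_A\}$ for large $\tau$.

\emph{Step 3: Barriers on the whole sphere.} We have $w^-=\tau-\tau^{1/8}+\tau(\lambda-A\lambda^{5/4})$, and $\lambda-A\lambda^{5/4}$ reaches its maximum $\lambda_A/5$ at $\lambda=\lambda_A$. Define
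$$\underline w:=w^-\ \text{ if }\lambda\le\lambda_A,\qquad\underline w:=\tau-\tau^{1/8}+\tau\lambda_A/5\ \text{ if }\lambda\ge\lambda_A .$$
This function is of class $C^{1,1}$, and $\cN$ takes the value $-\lambda_A/5+o(1)$ on its second piece. It is thus a subsolution for large $\tau$, and $\tau-\tau^{1/8}\le\underline w\le\min\{v_\nu,11\tau/10\}$.

For $\varrho>1$ and $\omega\in K$, let $w_\omega:=\tau[\cos(\varrho\,d(\theta,\omega))]^{-q}$. Writing $y=\varrho\,d(\theta,\omega)$, we have
$$\cN[w_\omega]=(1+\varrho^2\tan^2y)^{q/2}-(1+\tan^2y)^{q/2}+O(1/\tau),$$
which is positive for large $\tau$ when $y$ lies in a compact subset of $(0,\pi/2)$. Observe that
$$\frac{w^+}\tau\longrightarrow1+\frac{q\Gamma^2}2+A\Big(\frac{q\Gamma^2}2\Big)^{5/4},\qquad1+\frac{qy^2}2\le(\cos y)^{-q}=1+\frac{qy^2}2+O(y^4).$$
We choose successively $\Gamma_2>0$ small, $\varrho>1$ close to one, $\Gamma_1\in(0,\Gamma_2)$ small, and a sufficiently dense finite set $K'\subset K$. We can thereby ensure that $\varrho\,d(\cdot,K')<\pi/2$ on $\Sp$, and that $w^\sharp:=\tau[\cos(\varrho\,d(\cdot,K'))]^{-q}$ satisfies, for large $\tau$,
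$$\lambda<\lambda_A\ \text{ on }\{\Gamma\le\Gamma_2\},\qquad w^+<w^\sharp\ \text{ on }\{\Gamma=\Gamma_1\},\qquad w^+>w^\sharp\ \text{ on }\{\Gamma=\Gamma_2\}.$$
Let $\overline w$ be equal to $w^+$ for $\Gamma\le\Gamma_1$, to $\min\{w^+,w^\sharp\}$ for $\Gamma_1\le\Gamma\le\Gamma_2$, and to $w^\sharp$ for $\Gamma\ge\Gamma_2$. Locally, $\overline w$ is the minimum of finitely many admissible supersolutions. In addition, $v_\nu\le\overline w\le C_4\tau$ for large $\tau$ and some $C_4\ge1$.

\emph{Step 4: Barriers in the whole space.} Let $\tau_0$ be large, $\tau_0':=\tau_0+3/\iota$, and $z:=\tau_0e^{-\iota(\tau-\tau_0)}$. By Lemma~\ref{lem.pert}~(a), $\underline w-z/2$ is a subsolution and $\overline w+4C_4z$ is a supersolution for $\tau\ge\tau_0$. Define
\begin{align*}
\underline v&:=\max\{v_\beta(\tau-\tau_0/4),\ \underline w-z/2\},\\
\overline v&:=\min\{v_\beta(\tau+2C_4\tau_0),\ \overline w+4C_4z\}
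\end{align*}
for $\tau\in[\tau_0,\tau_0']$. We extend them by their first entries for $\tau\le\tau_0$ and by their second entries for $\tau\ge\tau_0'$.

On $[\tau_0,\tau_0']$, the first entries are $(3/4+o(1))\tau_0$ and $(2C_4+1+o(1))\tau_0$ as $\tau_0\to\infty$. Since $e^{-3}<1/20$, the first entries are strictly selected at $\tau_0$, the second ones are strictly selected at $\tau_0'$, and $\underline v\le\overline v$. Through \eqref{defv}, we have thus built an ordered pair consisting of a positive weak subsolution and a weak supersolution to \eqref{prof} in $\R^N$. Any solution $f$ between them belongs to $\cP_\beta$.

\emph{Step 5: Identification of the measure.} Let $\phi:=v-\tau-b\log\tau$. Where $\Lambda\le2\tau^{1/8}$, the barriers give $|\phi-\phi_\nu|\le C\tau^{5/32-1/4}\to0$. Elsewhere, both $\phi$ and $\phi_\nu$ exceed $\tau^{1/8}/2$ for large $\tau$. Consequently, $e^{-q\phi/2}-\Psi_\nu\to0$ in $L^1(\Sp)$, and $\nu_f=\nu$.
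\end{proof}

\begin{proof}[Proof of Theorem~\ref{th1}]
Assertions (i) and (iii) follow from Propositions~\ref{prop.shape} and~\ref{prop.trace}, since $\cos d(\theta,K)=G(\theta)$ and $c_0\tau^{\mu+1}=(K_\infty\log|x|)^{\mu+1}$. By (i), $f_1\le f_2$ implies $\nu_{f_1}\ge\nu_{f_2}$. Proposition~\ref{prop.comp} provides the converse, and hence the injectivity of $f\mapsto\nu_f$. Its surjectivity is Proposition~\ref{prop.ex}.
\end{proof}

\section{Stability}\label{sec7}

Solutions to the Cauchy problem are understood in the viscosity sense of \cite{OS} and \cite[Definition~6.1]{IL1}. For initial data in $L^1(\R^N)\cap W^{1,\infty}(\R^N)$ they exist and are unique \cite{IL1}, and bounded subsolutions and supersolutions obey the comparison principle \cite[Theorem~3.9]{OS}. The only particularity of this notion concerns points where the spatial gradient of the test function vanishes. There, the test function is required to be flat, in the sense that its spatial oscillation is bounded by a radial function whose $p$-Laplacian tends to zero at the point. Only the sign of its time derivative is then tested.

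\begin{proof}[Proof of Theorem~\ref{th2}]
We work with $\tilde u(t,x):=e^{\mu\beta t}u(t,e^{\beta t}x)$, for which profiles are stationary solutions. By Proposition~\ref{prop.comp}, $f^S$ is strictly increasing in $S$. Fix $S\in(0,1)$, and choose $S_1>3$ such that $f^{-S_1}\le u_0\le f^{S_1}$ in $\R^N$.

By \eqref{sym}, there is $A$ such that $|v(\tau\pm S_1,\theta)-v(\tau\pm S,\theta)|<A$ for large $\tau$. Take $\tau_0$ so large that, for $\tau\ge\tau_0$, we have $f^{-S}\le u_0\le f^S$ and the functions
$$w^\pm:=v(\tau\pm S,\theta)\pm Ae^{-\iota(\tau-\tau_0)}$$
satisfy $\pm\cN[w^\pm]\ge0$. This is possible by Lemma~\ref{lem.pert}~(a). Let $g^+$ correspond to $v(\tau+S_1,\theta)$ for $\tau\le\tau_0$, and to $\min\{v(\tau+S_1,\theta),w^+\}$ for $\tau\ge\tau_0$. Define $g^-$ in the same way, with $-S_1$, $w^-$, and a maximum. Then $g^+$ is a stationary supersolution, $g^-$ is a stationary subsolution, and $g^-\le u_0\le g^+$. Owing to \eqref{margin}, there is $R$ such that $f^{-2S}<g^-$ and $g^+<f^{2S}$ for $|x|\ge R$.

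Choose $\delta>0$ so small that, in $\{|x|\le R\}$,
$$|f^{\pm3S}-f^{\pm2S}|>\delta\qquad\text{and}\qquad|f^{\pm(S_1+1)}-f^{\pm S_1}|>\delta .$$
Put $\sigma(t):=\max\{S_1+1-\gamma t,3S\}$. Subtracting $\delta$ from a profile produces the excess $\beta\mu\delta$ in the equation. Hence, for small $\gamma>0$, $f^{\sigma(t)}-\delta$ is a supersolution and $f^{-\sigma(t)}+\delta$ is a subsolution in $\{|x|\le R\}$. The functions
$$\min\{g^+,f^{\sigma(t)}-\delta\}\qquad\text{and}\qquad\max\{g^-,f^{-\sigma(t)}+\delta\}$$
coincide with $g^+$ and $g^-$ for $t=0$ and near $|x|=R$. We extend them by $g^+$ and $g^-$ outside the ball.

These barriers are also barriers in the viscosity sense, and only the critical points of the profiles need to be examined. At such a point, the subsolutions are decreasing in time in the original variables, as required. Near such a point $\Delta_pf\le-c$ by \eqref{prof}. The testing argument in the proof of Lemma~\ref{lem.slide} then shows that no flat function touches the supersolutions from below.

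The comparison principle now gives $f^{-3S}\le\tilde u(t)\le f^{3S}$ in $\R^N$ for large $t$. By \eqref{sym}, $\partial_S\log f^S$ is bounded on $\R\times\R^N$. Thus $\|\tilde u(t)/f-1\|_\infty\le CS$ for large $t$, and the first assertion follows since $S$ is arbitrary.

Finally, let $\nu_f=e^{-q\psi/2}d\theta$ with $\psi\in C(\Sp)$. Then $\phi_{\nu_f}\to\psi$ uniformly. By \eqref{close} and Lemma~\ref{lem.ham}, $v=\tau+b\log\tau+\psi+o(1)$ and $\partial_\tau v\to1$ uniformly. The initial data described in the second assertion therefore satisfy the assumption of the first one.
\end{proof}

\end{document}
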